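\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,times,hyperref}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\viol}{\mathsf{viol}}
\newcommand{\fix}{\mathsf{fix}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Directed Isoperimetry for the Bruhat Order:\\
A Polynomial Monotonicity Tester on the Symmetric Group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a non-adaptive, one-sided $O(n^2/\eps)$-query tester for monotonicity of Boolean
functions $f\colon S_n\to\{0,1\}$, where permutations are compared in the Bruhat order.
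For real-valued functions, $O(n^3\log n/\eps)$ queries suffice. To our knowledge, the best
earlier bound was $O(\sqrt{n!/\eps})$, which holds for every poset with $n!$ elements.

The tester rests on a sharp \emph{directed Poincar\'e inequality} for the symmetric group.
For Boolean functions, it implies that the number of values one must change to make $f$
monotone is at most the number of violating pairs that differ by a single transposition.
The sorting argument behind the analogous fact for the hypercube fails on $S_n$. We run a
gradient flow instead, and bound the distance it travels by reducing to sub-domains with
four and six elements.

The inequality holds with the same constant on every Bruhat interval and on permutations
of a multiset. It also implies an edge-disjoint routing theorem for the Bruhat graph, and
polynomial mixing of the transposition shuffle confined to an increasing set of
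inverse-polynomial density.
\end{abstract}

\section{Introduction}

A function $f\colon P\to\RR$ on a finite poset is \emph{monotone} if $x\preceq y$ implies
$f(x)\le f(y)$. Let $\fix(f)$ be the least number of values that must be changed to make
$f$ monotone, and call $\eps_f:=\fix(f)/|P|$ the \emph{distance} of $f$ to monotonicity.
A tester receives $\eps\in(0,1)$ and query access to $f$. With probability at least $2/3$,
it must accept if $\eps_f=0$ and reject if $\eps_f\ge\eps$. It is \emph{one-sided} if it
never rejects a monotone function, and \emph{non-adaptive} if it chooses all queries in advance.

The cost of testing depends heavily on the poset. On the hypercube $\{0,1\}^d$, Goldreich
et al.~\cite{GGLRS} showed that checking $O(d/\eps)$ random edges suffices for Boolean
functions. This is logarithmic in the size of the domain. On a general poset with $N$
elements, Fischer et al.~\cite{FLNRRS} gave a tester with $O(\sqrt{N/\eps})$ queries. They
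also constructed posets on which non-adaptive testers need $N^{\Omega(1/\log\log N)}$
queries, even for Boolean functions. Their work raises the problem of deciding which posets
behave like the hypercube. The main positive answers concern products of
chains~\cite{DGLRRS,CS13} and posets with sparse transitive-closure spanners~\cite{BGJRW}.

We consider the standard order on permutations. For $\sigma\in S_n$ and positions $i<j$, let
$\sigma^{ij}$ be the result of exchanging the entries in those positions. The \emph{Bruhat
graph} $G_n$ has the edge
\[
\sigma\to\sigma^{ij}\qquad\text{whenever } i<j \text{ and } \sigma(i)<\sigma(j).
\]
The (strong) \emph{Bruhat order} is the reachability relation of this acyclic graph. If
$\sigma$ lists the qualities of $n$ ranked items, then a score is monotone when moving a
better item ahead of a worse one, by an exchange, never lowers it. For $n\ge3$ this poset is
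not a lattice, and in particular it is not a product of chains.
\emph{Can monotonicity on $S_n$ be tested with a number of queries polynomial in $n$, that
is, polylogarithmic in the size of the domain?} We show that it can.

\begin{theorem}\label{thm:tester}
Monotonicity of $f\colon S_n\to\{0,1\}$ in the Bruhat order has a non-adaptive, one-sided
tester that makes $O(n^2/\eps)$ queries.
\end{theorem}

\noindent\textbf{Larger Ranges.} The same test, repeated more often, handles real values.

\begin{theorem}\label{thm:real}
Monotonicity of functions $f\colon S_n\to\RR$ with at most $r$ distinct values, $r\ge2$,
has a non-adaptive, one-sided tester that makes $O(n^2\log r/\eps)$ queries. In particular,
$O(n^3\log n/\eps)$ queries suffice for all real-valued functions.
\end{theorem}

\subsection{Directed Isoperimetry}

An edge $u\to v$ is \emph{violated} if $f(u)>f(v)$. Let $\viol(f)$ be the number of violated
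edges. The tester looks for one at random, so we must show that a function far from
monotone has many.

On the hypercube, one proves this by sorting $f$ along one direction at a time. The point is
that sorting never increases the number of violations in the other directions~\cite{GGLRS}.
This is false already in $S_3$ (Example~\ref{ex:sort}). The conclusion nevertheless holds,
with the best possible constant.

\begin{theorem}[Directed Edge Isoperimetry]\label{thm:iso}
Every $f\colon S_n\to\{0,1\}$ satisfies $\fix(f)\le\viol(f)$.
\end{theorem}

We derive this from an inequality for real-valued functions. Write $t_+:=\max(t,0)$, and let
$\|\cdot\|$ be the unnormalized Euclidean norm. The \emph{directed energy} of $f$ is
\[
\cE(f):=\sum_{u\to v}\big(f(u)-f(v)\big)_+^2 .
\]
It vanishes exactly when $f$ is monotone, and it equals $\viol(f)$ when $f$ is Boolean.

\begin{theorem}[Directed Poincar\'e Inequality]\label{thm:poincare}
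For every $f\colon S_n\to\RR$ there is a monotone $g\colon S_n\to\RR$ with
\[
\|f-g\|^2\le\tfrac12\,\cE(f).
\]
\end{theorem}

Section~\ref{sec:lower} shows that neither constant can be improved.

\subsection{Related Work}

Monotonicity testing on product domains is well understood. Dodis et al.~\cite{DGLRRS}
extended the edge tester to hypergrids and larger ranges, and Chakrabarty and
Seshadhri~\cite{CS13} removed the dependence on the range. For Boolean functions, Khot,
Minzer and Safra~\cite{KMS} obtained $\widetilde O(\sqrt d/\eps^2)$ queries on the
hypercube. Black, Chakrabarty and Seshadhri~\cite{BCS23} obtained $d^{1/2+o(1)}/\eps^2$ on
hypergrids. The analyses of these testers use the product structure. We know of no earlier
treatment of the Bruhat order, and of no bound for it better than the general one
of~\cite{FLNRRS}.

Our proof uses two existing ideas. Ferreira Pinto Jr.~\cite{FP} proved a directed $L^2$
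Poincar\'e inequality on the solid cube by following a directed heat flow, and Fei and
Ferreira Pinto Jr.~\cite{FF} did so on the hypercube. We use the same flow, and
Lemma~\ref{lem:diamond} is the computation that makes it work on product spaces. The second
idea is to expand the square of a transposition generator and group the terms by triples of
positions. This is a standard way to bound undirected spectral gaps; see
Caputo~\cite{Cap}. Our new ingredient is Lemma~\ref{lem:triple}, which says that the terms of
a triple still have a non-negative sum after all non-violated edges are discarded.

The consequences of Theorem~\ref{thm:iso} follow known patterns. The range reduction in
Section~\ref{sec:other} is that of~\cite{DGLRRS}. The link between monotonicity testing and
routing goes back to Lehman and Ron~\cite{LR}, and the edge-disjoint version for the
hypercube is an observation of Sachdeva recorded in~\cite{CS25}. The passage from edge
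isoperimetry to mixing is due to Ding and Mossel~\cite{DM}.

\subsection{Further Remarks}

\noindent\textbf{Other Domains:} The inequalities pass, with unchanged constants, to every
order-convex subset of $S_n$ and to the arrangements of a multiset
(Section~\ref{sec:other}). With two distinct letters, the latter poset is the lattice of
Young diagrams inside a rectangle.
\smallskip

\noindent\textbf{Routing and Mixing:} Any matching of comparable permutations can be
re-paired and routed along edge-disjoint directed paths. Also, the transposition shuffle
confined to an increasing set of density $\alpha$ mixes in time polynomial in $n/\alpha$.
Both statements are proved in Section~\ref{sec:apps}.
\smallskip

\noindent\textbf{What Remains Open:} For constant $\eps$, our analysis of the Boolean tester
is tight (Theorem~\ref{thm:lower}). We do not prove a matching lower bound for
\emph{arbitrary} testers, and a tester that samples its pairs differently may do better.

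\section{Proving the Directed Poincar\'e Inequality: Overview}\label{sec:overview}

Fix $f\colon S_n\to\RR$. Give each edge $u\to v$ the \emph{flow}
$\phi(u\to v):=(f(u)-f(v))_+$. The \emph{divergence} at a vertex is its outflow minus its
inflow:
\[
D_f(x):=\sum_{x\to v}\phi(x\to v)-\sum_{u\to x}\phi(u\to x).
\]
Thus $\cE(f)=\sum_e\phi(e)^2$, and the gradient of $\cE$ at $f$ is $2D_f$. We repair $f$ by
moving continuously in the direction $-D_f$. The danger is that inflow and outflow nearly
cancel everywhere. The energy would then fall slowly, while the function drifts far from
where it started. The main lemma excludes this.

\begin{lemma}[Divergence Lemma]\label{lem:div}
Every $f\colon S_n\to\RR$ satisfies $\|D_f\|^2\ge2\,\cE(f)$.
\end{lemma}

To see what is involved, expand the squares in $\|D_f\|^2$. Call two distinct edges
\emph{adjacent} if they share an endpoint. Give such a pair the sign $s(e,e')=-1$ if the two
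edges form a directed path, and $s(e,e')=+1$ otherwise. For a subgraph $H$, define its
\emph{cross term}
\[
X(H):=\sum_{\{e,e'\}\text{ adjacent in }H}s(e,e')\,\phi(e)\phi(e').
\]
Every edge has two endpoints, so
\begin{equation}\label{eq:expand}
\|D_f\|^2=2\,\cE(f)+2X(G_n).
\end{equation}
We must therefore show that $X(G_n)\ge0$.

Two adjacent edges involve either four positions or three. In the first case they lie in a
\emph{diamond}, that is, a four-cycle made of two directed paths $x\to y\to z$ and
$x\to y'\to z$. In the second case they lie in a \emph{triple block}, the subgraph induced by
six permutations that agree outside three fixed positions. A triple block is a copy of $G_3$.
The cross term of $G_n$ splits over these small domains, and each of them contributes a
non-negative amount.

\begin{lemma}[Diamonds]\label{lem:diamond}
If $H$ is a diamond, then $X(H)\ge0$.
\end{lemma}

\begin{lemma}[Triple Blocks]\label{lem:triple}
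If $H$ is a triple block, then $X(H)\ge0$.
\end{lemma}

The second lemma is the delicate one. The next two examples show how a triple block differs
from a product.

\begin{example}[Sorting Creates Violations]\label{ex:sort}
On $S_3$, let $f$ be $0$ at $123$ and $321$, and $1$ elsewhere. The violated edges are
$231\to321$ and $312\to321$. Only the first exchanges positions $1$ and $2$. Sorting along
that direction exchanges the values at $231$ and $321$. Now $213\to231$ and $132\to231$ are
violated, so the number of violations in the other directions has doubled.
\end{example}

\begin{example}[A Tight Block]
Let $f(123)=f(321)=3$, $f(213)=f(132)=1$ and $f(231)=f(312)=0$. The four-cycle on
$123,213,231,321$ has cross term $-2$. Hence Lemma~\ref{lem:triple} cannot be proved one
four-cycle at a time. For the whole block, the positive terms sum to $8$ and the negative
terms to $-8$, so the lemma holds with equality.
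\end{example}

\section{Directed Isoperimetry: Proofs of Theorems~\ref{thm:poincare} and~\ref{thm:iso}}
\label{sec:iso}

In this section we assume Lemma~\ref{lem:div}.

\begin{proof}[Proof of Theorem~\ref{thm:poincare}]
The map $f\mapsto D_f$ is Lipschitz on a finite-dimensional space. Hence the equation
\[
f_0=f,\qquad \frac{d}{dt}f_t=-D_{f_t}
\]
has a unique solution for all $t\ge0$. Let $E(t):=\cE(f_t)$. Then
$E'(t)=-2\|D_{f_t}\|^2\le-4E(t)$ by Lemma~\ref{lem:div}, so $E(t)\to0$.
While $E(t)>0$, the same lemma gives
\[
\Big\|\frac{d}{dt}f_t\Big\|=\|D_{f_t}\|\le\frac{\|D_{f_t}\|^2}{\sqrt{2E(t)}}
=-\frac{E'(t)}{2\sqrt{2E(t)}}=-\frac{d}{dt}\sqrt{E(t)/2}.
\]
If $E$ ever reaches zero, then $f_t$ is constant from that time on. So the curve
$t\mapsto f_t$ has length at most $\sqrt{\cE(f)/2}$. It therefore converges to some $g$ with
$\|f-g\|^2\le\cE(f)/2$. By continuity $\cE(g)=0$, which means that $g$ is monotone.
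\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
The monotone real-valued functions form a closed convex set. Let $g$ be its closest point
to $f$. By Theorem~\ref{thm:poincare}, $\|f-g\|^2\le\viol(f)/2$.

For each value $c$ of $g$, let $L_c:=g^{-1}(c)$. Adding a sufficiently small constant of
either sign to $g$ on $L_c$ preserves monotonicity. Since $g$ is closest, the average of $f$
on $L_c$ must equal $c$. As $f$ is Boolean, we get $c\in[0,1]$ and
\[
\|f-g\|^2=\sum_c|L_c|\,c(1-c).
\]
The Boolean function $h:=\one[g\ge1/2]$ is monotone. It differs from $f$ on a fraction
$\min(c,1-c)\le2c(1-c)$ of each $L_c$. Thus $\fix(f)\le2\|f-g\|^2\le\viol(f)$.
\end{proof}

Note that the repaired function $h$ is itself Boolean. We use this below.

\section{The Divergence Bound: Proof of Lemma~\ref{lem:div}}

We first treat diamonds, and then assemble the local bounds.

\begin{proof}[Proof of Lemma~\ref{lem:diamond}]
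Let the flows be $a=\phi(x\to y)$, $p=\phi(y\to z)$, $a'=\phi(x\to y')$ and
$p'=\phi(y'\to z)$. Then
\[
X(H)=aa'+pp'-ap-a'p'=(a-p')(a'-p).
\]
Before positive parts are taken, the two factors are equal:
\[
\big(f(x)-f(y)\big)-\big(f(y')-f(z)\big)=\big(f(x)-f(y')\big)-\big(f(y)-f(z)\big).
\]
The map $t\mapsto t_+$ is non-decreasing. So $a-p'$ and $a'-p$ are both non-negative or both
non-positive.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:div}, given Lemma~\ref{lem:triple}]
Consider two edges that meet at $\sigma$ and exchange the positions $\{i,j\}$ and $\{k,l\}$.

Suppose these pairs are disjoint. Then the edges lie in the \emph{square} with vertices
$\sigma$, $\sigma^{ij}$, $\sigma^{kl}$ and $(\sigma^{ij})^{kl}$. Neither exchange moves the
entries involved in the other. Opposite sides of the square therefore point the same way,
and the square is a diamond. If instead the pairs share a position, then the edges lie in the
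triple block through $\sigma$ on the positions $\{i,j\}\cup\{k,l\}$.

In both cases, the two edges determine the square or block. Moreover, adjacent edges of a
square always use disjoint positions, and adjacent edges of a triple block never do. Each
adjacent pair of $G_n$ is thus counted exactly once in
\[
X(G_n)=\sum_{\text{squares }H}X(H)+\sum_{\text{triple blocks }H}X(H).
\]
All terms are non-negative by Lemmas~\ref{lem:diamond} and~\ref{lem:triple}. Now apply
\eqref{eq:expand}.
\end{proof}

\section{Triple Blocks: Proof of Lemma~\ref{lem:triple}}

Identify the block with $G_3$. It has a bottom vertex $123$, two lower vertices $213,132$,
two upper vertices $231,312$, and a top vertex $321$. Its nine edges go from the bottom to
each lower vertex, from each lower vertex to each upper vertex, from each upper vertex to the
top, and from the bottom to the top.

Let $B$ and $T$ be the values of $f$ at the bottom and the top. The two lower vertices play
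identical roles, as do the two upper vertices. We may therefore call the lower values
$Y_1\ge Y_2$ and the upper values $Z_1\le Z_2$. For $i,j\in\{1,2\}$, the flows are
\[
a_i=(B-Y_i)_+,\qquad p_{ij}=(Y_i-Z_j)_+,\qquad c_j=(Z_j-T)_+,\qquad \ell=(B-T)_+ .
\]
With $Q:=p_{11}p_{12}+p_{21}p_{22}+p_{11}p_{21}+p_{12}p_{22}$, the cross term is
\begin{equation}\label{eq:X}
X=a_1a_2+c_1c_2+Q+\ell\,(a_1+a_2+c_1+c_2)-\sum_{i,j}p_{ij}(a_i+c_j).
\end{equation}
We distinguish three cases according to the position of $T$.

\paragraph{Case 1: $Z_2\le T$.} Here $c_1=c_2=0$, so it suffices to show that
\[
X_0:=a_1a_2+Q-a_1(p_{11}+p_{12})-a_2(p_{21}+p_{22})
\]
is non-negative. Put $\Delta:=Y_1-Y_2\ge0$.

\begin{itemize}
\item[(a)] Suppose $B\le Y_1$. Then $a_1=0$ and $a_2\le\Delta$. If $p_{2j}>0$, then
$p_{1j}=p_{2j}+\Delta\ge a_2$. Hence
$X_0\ge\sum_jp_{2j}(p_{1j}-a_2)\ge0$.

\item[(b)] Suppose $B>Y_1$ and $Z_1\ge Y_2$. Then $a_2=a_1+\Delta$, $p_{21}=p_{22}=0$ and
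$p_{12}\le p_{11}\le\Delta$. Hence
\[
X_0=a_1(a_1+\Delta)+p_{11}p_{12}-a_1(p_{11}+p_{12})\ge a_1^2-a_1p_{12}+p_{12}^2\ge0.
\]

\item[(c)] Suppose $B>Y_1$ and $Z_1<Y_2$. Then $a_2-a_1=p_{11}-p_{21}=\Delta$, and
$\kappa:=p_{12}-p_{22}$ lies in $[0,\Delta]$. Set $u:=p_{11}+p_{12}-a_1$ and
$v:=a_2-p_{21}-p_{22}$. Expanding the squares verifies that
\[
2X_0=u^2+v^2-(a_2-a_1)^2-(p_{11}-p_{21})^2-(p_{12}-p_{22})^2 .
\]
Since $u+v=2\Delta+\kappa$, we obtain
\[
2X_0\ge\tfrac12(2\Delta+\kappa)^2-2\Delta^2-\kappa^2=\kappa\,(2\Delta-\kappa/2)\ge0 .
\]
\end{itemize}

\paragraph{Case 2: $Z_1\le T<Z_2$.} Here $c_1=0$, and we regroup \eqref{eq:X} as
\[
X=\big(a_1a_2+p_{11}p_{21}-a_1p_{11}-a_2p_{21}\big)+p_{12}p_{22}+\ell c_2
+\sum_{i}p_{i2}(p_{i1}-c_2)+\sum_i a_i(\ell-p_{i2}).
\]
The first bracket is the cross term of a diamond, so it is non-negative by
Lemma~\ref{lem:diamond}. If $p_{i2}>0$, then $Y_i>Z_2$, and so
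$p_{i1}=Y_i-Z_1\ge Z_2-T=c_2$. This handles the first sum. If $a_i$ and $p_{i2}$ are both
positive, then $B>Y_i>Z_2>T$, and so $\ell\ge p_{i2}$. This handles the second sum.

\paragraph{Case 3: $T<Z_1$.} Reversing all edges and negating $f$ changes neither the flows
nor the signs of adjacent pairs. It produces another copy of $G_3$, with values
\[
(B,\,Y_1,\,Y_2,\,Z_1,\,Z_2,\,T)\ \text{ replaced by }\ (-T,\,-Z_1,\,-Z_2,\,-Y_1,\,-Y_2,\,-B).
\]
If $B\le Y_1$, the new block falls under Case 1 or Case 2. We may thus assume $B>Y_1$.
Then $Y_i-Z_j<B-T$, and so $p_{ij}\le\ell$, for all $i,j$.

The underlying graph is $K_{3,3}$. It has nine four-cycles, and each adjacent pair of edges
lies in exactly two of them. So $2X$ is the sum of their cross terms. Four of these cycles are
diamonds. One consists of the lower and upper vertices and has cross term $Q\ge0$. Each of the
remaining four consists of the bottom, a lower vertex $i$, an upper vertex $j$ and the top.
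Its cross term is $(\ell-p_{ij})(a_i+c_j)\ge0$. Hence $X\ge0$ in this case too. \qed

\section{Other Domains and Larger Ranges}\label{sec:other}

A set $P\subseteq S_n$ is \emph{order-convex} if $x\preceq y\preceq z$ and $x,z\in P$ imply
$y\in P$. Bruhat intervals are examples. For a function on $P$, we compute $\cE$ and $\viol$
over the edges with both ends in $P$.

\begin{corollary}\label{cor:convex}
Theorems~\ref{thm:iso} and~\ref{thm:poincare} hold on every order-convex $P\subseteq S_n$.
\end{corollary}

\begin{proof}
Let $U$ be the set of permutations outside $P$ that lie above some element of $P$. By
order-convexity, no edge leaves $U$. Every edge that leaves $P$ enters $U$. Extend $f$ by its
maximum on $U$ and by its minimum outside $P\cup U$. This creates no violated edge. Apply the
theorems to the extension and restrict the resulting function to $P$.
\end{proof}

Next, fix a multiset of $n$ integers and let $\Sigma$ be the set of its arrangements. Put an
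edge $w\to w^{ij}$ whenever $i<j$ and $w_i<w_j$, and order $\Sigma$ by reachability.

\begin{corollary}
Theorems~\ref{thm:iso} and~\ref{thm:poincare} hold on $\Sigma$.
\end{corollary}

\begin{proof}
List the letters as $\lambda_1\le\dots\le\lambda_n$, and define $\pi\colon S_n\to\Sigma$ by
$\pi(\sigma)_i=\lambda_{\sigma(i)}$. All fibers of $\pi$ have the same size $k$. An edge
$w\to w^{ij}$ lifts to a matching of $k$ edges, directed from the fiber of $w$ to that of
$w^{ij}$. All other edges of $G_n$ stay inside a fiber. Thus $\cE(f\circ\pi)=k\,\cE(f)$.

Let $g$ be the function that Theorem~\ref{thm:poincare} provides for $f\circ\pi$, and let
$\bar g(w)$ be its average on the fiber of $w$. The matchings show that $\bar g$ is monotone.
By Jensen's inequality, $k\|f-\bar g\|^2\le\|f\circ\pi-g\|^2\le k\,\cE(f)/2$. The derivation
of Theorem~\ref{thm:iso} in Section~\ref{sec:iso} uses nothing else about the poset.
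\end{proof}

To handle more than two values, we repeatedly halve the range, as in~\cite{DGLRRS}.

\begin{lemma}[Range Reduction]\label{lem:range}
Let $P\subseteq S_n$ be order-convex, and let $f\colon P\to R$, where $R\subset\RR$ and
$|R|\le2^s$. Some monotone $g\colon P\to R$ differs from $f$ in at most $s\cdot\viol(f)$ points.
\end{lemma}

\begin{proof}
We use induction on $s$. There is nothing to prove if $|R|=1$. Otherwise, split $R$ into a
lower part $R_0$ and an upper part $R_1$, both non-empty and of size at most $2^{s-1}$. Let
$A:=f^{-1}(R_1)$. Every edge violated by $\one_A$ is violated by $f$. By
Corollary~\ref{cor:convex}, there is a set $P_1$, closed upwards in $P$, with
$|A\triangle P_1|\le\viol(f)$. Both $P_1$ and $P_0:=P\setminus P_1$ are order-convex.

Define $f'$ to agree with $f$ outside $A\triangle P_1$. Process the points of
$P_1\setminus A$ from top to bottom. Give each the minimum of $f'$ over its out-neighbors in
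$P$, or $\max R$ if it has none. Process the points of $P_0\cap A$ from bottom to top. Give
each the maximum of $f'$ over its in-neighbors in $P$, or $\min R$ if it has none. Then $f'$
maps $P_0$ into $R_0$ and $P_1$ into $R_1$.

Suppose $f'$ violates an edge $u\to v$ inside $P_1$. A reassigned point of $P_1$ has no
violated outgoing edge, so $u\in A$. If $v\in A$, then neither value was changed. If
$v\notin A$, then $f(u)\in R_1$ and $f(v)\in R_0$. Either way, $f$ violates the edge. The
symmetric argument applies inside $P_0$. Therefore
\[
\viol(f'|_{P_0})+\viol(f'|_{P_1})\le\viol(f).
\]
By induction, we can make the two restrictions monotone, with values in $R_0$ and $R_1$
respectively, using at most $(s-1)\viol(f)$ further changes. No point of $P_1$ lies below a
point of $P_0$, so the combined function is monotone.
\end{proof}

\section{The Transposition Tester}

We now prove Theorem~\ref{thm:real}. Theorem~\ref{thm:tester} is the case $r=2$. We may
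assume $n\ge2$.

\begin{algorithm}[H]
\caption{Tester for $f\colon S_n\to\RR$ with at most $r$ values. Input: $\eps\in(0,1)$.}
\label{alg:tester}
\begin{algorithmic}[1]
\State $s\gets\lceil\log_2r\rceil$.
\For{$\lceil sn^2/(2\eps)\rceil$ independent rounds}
\State Choose $\sigma\in S_n$ and a pair of positions $i<j$ uniformly at random.
\State Query $f(\sigma)$ and $f(\sigma^{ij})$.
\State \textbf{if} the edge between them is violated \textbf{then return} REJECT.
\EndFor
\State \Return ACCEPT.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:real}]
Algorithm~\ref{alg:tester} is non-adaptive, makes $O(sn^2/\eps)$ queries, and never rejects a
monotone function. Each round examines a uniformly random one of the $n!\cdot n(n-1)/4$
edges. If $\eps_f\ge\eps$, then Lemma~\ref{lem:range} gives $\viol(f)\ge\eps\,n!/s$. Each
round then rejects with probability at least $4\eps/(sn^2)$, so the algorithm accepts with
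probability at most $e^{-2}<1/3$. For an arbitrary real-valued function, take $r=n!$.
\end{proof}

\section{Lower Bound for the Transposition Tester}\label{sec:lower}

All the violations of a function far from monotone can lie along one pair of positions.

\begin{theorem}\label{thm:lower}
For every even $n$, there is an $f\colon S_n\to\{0,1\}$ with $\eps_f\ge1/4$ and
$\fix(f)=\viol(f)$. One round of Algorithm~\ref{alg:tester} rejects it with probability at
most $1/\binom n2$.
\end{theorem}

\begin{proof}
Let $f(\sigma)=\one[\sigma(2)>n/2]$. An edge that exchanges position $2$ with a later position
increases $\sigma(2)$. An edge that avoids position $2$ leaves it unchanged. So the violated
edges are exactly the edges $\sigma\to\sigma^{12}$ with $\sigma(1)\le n/2<\sigma(2)$. There
are $(n/2)^2(n-2)!\ge n!/4$ of them. They are vertex-disjoint, and any repair must change an
endpoint of each. Hence $\fix(f)\ge\viol(f)$, and Theorem~\ref{thm:iso} gives equality.
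Finally, a round can reject only if it chooses $(i,j)=(1,2)$.
\end{proof}

Thus the constant in Theorem~\ref{thm:iso} is optimal. So is the constant in
Theorem~\ref{thm:poincare}, since any improvement would carry over to Theorem~\ref{thm:iso}
through Section~\ref{sec:iso}.

\section{Routing and Mixing}\label{sec:apps}

Call a subset of $S_n$ \emph{increasing} if its indicator is monotone. In this language,
Theorem~\ref{thm:iso} says that a set with $m$ outgoing edges differs from some increasing set
in at most $m$ points.

\begin{theorem}[Edge-Disjoint Routing]
Let $S,T\subseteq S_n$ be disjoint, and let $M\colon S\to T$ be a bijection with
$\sigma\prec M(\sigma)$ for all $\sigma\in S$. Then $G_n$ contains $|S|$ edge-disjoint directed
paths from $S$ to $T$, with distinct first vertices and distinct last vertices.
\end{theorem}

\begin{proof}
Add a source with an edge to each point of $S$, and a sink with an edge from each point of
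$T$. Give all edges capacity one. By the integral max-flow min-cut theorem, it suffices to
show that every $A\subseteq S_n$ satisfies
\[
|S\setminus A|+|T\cap A|+\viol(\one_A)\ge|S|.
\]
Take an increasing $A'$ with $|A\triangle A'|\le\viol(\one_A)$. For each $\sigma\in S$, either
$\sigma\notin A'$ or $M(\sigma)\in A'$. Hence $|S\setminus A'|+|T\cap A'|\ge|S|$. Since $S$
and $T$ are disjoint, replacing $A'$ by $A$ lowers this sum by at most $|A\triangle A'|$.
\end{proof}

Let $\mu$ be the uniform distribution on $S_n$, and let $A$ be a non-empty increasing set.
The \emph{confined shuffle} on $A$ stays at $\sigma$ with probability $1/2$. Otherwise it picks
$i<j$ uniformly and moves to $\sigma^{ij}$ if that permutation lies in $A$. The chain is
symmetric, so the uniform distribution on $A$ is stationary.

\begin{theorem}[Mixing on Increasing Sets]
The confined shuffle on $A$ has conductance at least $\mu(A)/(4n^2)$. Its mixing time is
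$O(n^5\log n/\mu(A)^2)$.
\end{theorem}

\begin{proof}
We use the correlation inequality of Johnson, Leader and Long~\cite{JLL}: any two sets
$U,V\subseteq S_n$ that are increasing in the Bruhat order satisfy
$\mu(U\cap V)\ge\mu(U)\mu(V)$.

Partition $A$ into $B$ and $C$ with $0<|B|\le|C|$, and let $\eta\,n!$ be the number of edges
between them, in either direction. No edge leaves $A$, so
$\viol(\one_B)+\viol(\one_C)=\eta\,n!$. By Theorem~\ref{thm:iso}, there are increasing sets
$B',C'$ with $\mu(B\triangle B')+\mu(C\triangle C')\le\eta$. As $B$ and $C$ are disjoint,
\[
\eta\ \ge\ \mu(B'\cap C')\ \ge\ \mu(B')\mu(C')\ \ge\ \mu(B)\mu(C)-\eta .
\]
Thus $\eta\ge\mu(B)\mu(A)/4$. Each edge inside $A$ has transition probability $1/(n(n-1))$.
From a uniform point of $B$, the chain therefore enters $C$ with probability at least
$\eta/(n^2\mu(B))\ge\mu(A)/(4n^2)$.

Finally, a lazy symmetric chain with $N$ states and conductance $\Phi$ has mixing time
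$O(\Phi^{-2}\log N)$~\cite{SJ}. Here $\log N\le n\log n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGJRW} A. Bhattacharyya, E. Grigorescu, K. Jung, S. Raskhodnikova and D. Woodruff.
Transitive-closure spanners. \emph{SIAM J. Comput.} 41(6), 2012.

\bibitem{BCS23} H. Black, D. Chakrabarty and C. Seshadhri.
A $d^{1/2+o(1)}$ monotonicity tester for Boolean functions on $d$-dimensional hypergrids.
\emph{FOCS}, 2023.

\bibitem{Cap} P. Caputo.
On the spectral gap of the Kac walk and other binary collision processes. \emph{ALEA} 4, 2008.

\bibitem{CS13} D. Chakrabarty and C. Seshadhri.
Optimal bounds for monotonicity and Lipschitz testing over hypercubes and hypergrids.
\emph{STOC}, 2013.

\bibitem{CS25} D. Chakrabarty and C. Seshadhri.
Directed hypercube routing, a generalized Lehman--Ron theorem, and monotonicity testing.
\emph{ITCS}, 2025.

\bibitem{DM} J. Ding and E. Mossel.
Mixing under monotone censoring. \emph{Electron. Commun. Probab.} 19, 2014.

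\bibitem{DGLRRS} Y. Dodis, O. Goldreich, E. Lehman, S. Raskhodnikova, D. Ron and
A. Samorodnitsky. Improved testing algorithms for monotonicity. \emph{RANDOM}, 1999.

\bibitem{FF} Y. Fei and R. Ferreira Pinto Jr.
On the spectral expansion of monotone subsets of the hypercube. \emph{RANDOM}, 2025.

\bibitem{FP} R. Ferreira Pinto Jr.
Directed isoperimetry and monotonicity testing: a dynamical approach. \emph{FOCS}, 2024.

\bibitem{FLNRRS} E. Fischer, E. Lehman, I. Newman, S. Raskhodnikova, R. Rubinfeld and
A. Samorodnitsky. Monotonicity testing over general poset domains. \emph{STOC}, 2002.

\bibitem{GGLRS} O. Goldreich, S. Goldwasser, E. Lehman, D. Ron and A. Samorodnitsky.
Testing monotonicity. \emph{Combinatorica} 20(3), 2000.

\bibitem{JLL} J. R. Johnson, I. Leader and E. Long.
Correlation for permutations. \emph{J. Combin. Theory Ser. A} 175, 2020.

\bibitem{KMS} S. Khot, D. Minzer and M. Safra.
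On monotonicity testing and Boolean isoperimetric-type theorems.
\emph{SIAM J. Comput.} 47(6), 2018.

\bibitem{LR} E. Lehman and D. Ron.
On disjoint chains of subsets. \emph{J. Combin. Theory Ser. A} 94(2), 2001.

\bibitem{SJ} A. Sinclair and M. Jerrum.
Approximate counting, uniform generation and rapidly mixing Markov chains.
\emph{Inform. and Comput.} 82(1), 1989.

\end{thebibliography}
\end{document}
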